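\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newcommand{\proof}{\smallskip\noindent{\it Proof.} }
\newcommand{\e}{\epsilon}
\newcommand{\limn}{\lim_{n\to\infty}}
\newcommand{\gseq}{\{G_n\}_{n=1}^\infty}
\newcommand{\grd}{\mathrm{Graph}_d}
\newcommand{\grf}{\mathrm{Graph}^f_d}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A one-step partition of bounded degree graphs of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Elek proved that the graphs in a weakly convergent
sequence of subexponential growth can be cut into bounded pieces, by removing
a small fraction of their edges, so that the frequencies of the pieces
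converge. We give a short proof from first principles. Each ball of radius
$r\le R$ appears at an independent exponential time of rate $q^r$, and each
vertex joins the first ball that covers it. One injection bounds the
probability that an edge is cut, and one variance estimate finishes the proof.

\tableofcontents

\section{Introduction}
\subsection{Bounded degree graphs}
Fix $d\geq 2$ and write $\grd$ for the class of finite simple graphs with all
degrees at most $d$. The ball $B_r(x)$ consists of the vertices within distance
$r$ of $x$; we also view it as an induced subgraph rooted at $x$. Up to rooted
isomorphism, the $r$-balls occurring in $\grd$ form a finite set $U^{r,d}$. For
$\alpha\in U^{r,d}$, let $p_G(\alpha)$ be the fraction of the vertices of $G$
whose $r$-ball has type $\alpha$. Following Benjamini and Schramm \cite{BS}, we
call $\gseq\subset\grd$ {\bf weakly convergent} if $|V(G_n)|\to\infty$ and
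$p_{G_n}(\alpha)$ has a limit for every $r$ and every $\alpha\in U^{r,d}$.

Throughout, $f:\mathbb{N}\to\mathbb{N}$ has {\bf subexponential growth}, which
means that $q^rf(r)\to 0$ for every $0<q<1$. A graph in $\grd$ belongs to
$\grf$ if each of its $r$-balls has at most $f(r)$ vertices, for every $r$.

\subsection{Hyperfinite graph classes}
A class of graphs is {\bf hyperfinite} if, for each $\e>0$, its members fall
into components of bounded size after the removal of an $\e$-fraction of their
edges. The main theorem of Elek's paper \cite{Elek} says that along a weakly
convergent sequence in $\grf$ this can be done so that the component statistics
converge. His proof builds a limit graphing, partitions it by a theorem of
Adams and Lyons \cite{AL}, and returns to the finite graphs through an
ultraproduct.

Later methods apply to all hyperfinite classes. Schramm \cite{Sch} (see also
\cite{BSS}) turns a given partition into a local random one, using a martingale
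approximation and a separate estimate for the vertices left uncovered. Elek's
Equipartition Theorem \cite[Theorem 4]{Elek2} rests on graphings and a transfer
theorem. The most elementary route we know uses the partitioning oracle of
Hassidim, Kelner, Nguyen and Onak \cite{HKNO}, as in the work of Newman and
Sohler \cite{NS}. The oracle greedily removes sets of small boundary in a random
order, and each step depends on what the earlier steps have left. So one has to
prove that the class is hyperfinite, that the greedy procedure cuts few edges,
and that its chains of dependence are usually short. After that, locality
controls the component statistics. We keep this last idea and replace the three
steps before it by one explicit rule.

\subsection{Random partitions}
The ingredients of the rule are classical. Assigning each point to the first
random set that covers it is Matheron's {\bf dead leaves model}; see
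\cite{BGR}. Formula (\ref{race}) below is standard in that model, and the same
principle underlies min-wise hashing \cite{Bro} and the rounding methods of
\cite{KT,BNS}. Balls with truncated geometric radii go back to Linial and Saks
\cite{LS}, and were used for graphs of polynomial growth in \cite{JKS,BY}.

The closest construction is that of Miller, Peng and Xu \cite{MPX}, who also
partition in one step, by subtracting independent exponential shifts from the
distances. Their shifts are unbounded, so a truncation would have to be added
and analysed to get bounded pieces and a bounded range of dependence. In the
rule below both bounds hold by definition, and the probability of cutting an
edge is a ratio of two finite sums. Our contribution is this arrangement of
known tools and the proof of Elek's theorem that results from it.

\subsection{The main theorem}
Why should a vertex and its neighbour choose the same ball? If a ball contains
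one of them, then the ball with the same centre and radius larger by one
contains both. If a ball of radius $r$ has weight $q^r$, with $q$ close to $1$,
this enlargement loses very little weight. It is unavailable only at the
largest permitted radius $R$, and by subexponential growth the relevant balls
of that radius have negligible total weight. This is all the geometry we need
for the following result.

\begin{theorem}[Elek {\cite[Theorem 1]{Elek}}]\label{main}
Suppose that $\gseq\subset\grf$ converges weakly, and let $\e>0$. There are a
constant $K$, real numbers $c_H$ indexed by the connected graphs $H\in\grd$ with
at most $K$ vertices, and spanning subgraphs $G_n'\subseteq G_n$ with the
following properties.
\begin{itemize}
\item For every $n\geq1$, $|E(G_n)\setminus E(G'_n)|\leq\e|E(G_n)|$.
\item For every $n\geq1$, no component of $G_n'$ has more than $K$ vertices.
\item For every $H$, the union $V^n_H$ of the vertex sets of the components of
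$G_n'$ isomorphic to $H$ satisfies
$$\limn\frac{|V^n_H|}{|V(G_n)|}=c_H\,.$$
\end{itemize}
\end{theorem}
The proof occupies Sections \ref{random} and \ref{theproof} and uses none of
the cited results. In particular, the hyperfiniteness of $\grf$ is not assumed.

\section{The random subgraph}\label{random}
\subsection{Basic notions}
We may assume that $\e<1$. Put $q=1-\e/4$, choose an integer $R\geq1$ with
$$q^Rf(R)\leq\e/4\,,$$
and let $K=f(R)$.

Let $G$ be a finite graph. A {\bf leaf} is a pair $(v,r)$ with $v\in V(G)$ and
$r\in\{0,1,\dots,R\}$. It has {\bf centre} $v$ and {\bf weight} $q^r$, and it
{\bf covers} the vertices of $B_r(v)$. Different pairs count as different leaves
even if they cover the same vertices. Give the leaves independent exponential
arrival times, the rate of each leaf being its weight. We discard the null
event that two times coincide.

Let $\ell(x)$ be the earliest leaf covering the vertex $x$. It exists because
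$(x,0)$ covers $x$. {\bf The random subgraph} $G'$ is obtained from $G$ by
removing every edge $xy$ with $\ell(x)\neq\ell(y)$.

Write $w(A)$ for the total weight of a set $A$ of leaves. A given leaf of $A$,
of weight $u$, is the earliest in $A$ with probability
$\int_0^\infty ue^{-w(A)t}\,dt=u/w(A)$. Hence, for $A\neq\emptyset$ and
$A'\subseteq A$,
\begin{equation}\label{race}
\Prob(\mbox{the earliest leaf of $A$ lies in $A'$})=\frac{w(A')}{w(A)}\,.
\end{equation}

\subsection{Few edges are removed}
\begin{lemma}\label{cut}
If $G\in\grf$, then every component of $G'$ has at most $K$ vertices, and every
edge of $G$ is removed with probability at most $\e/2$.
\end{lemma}
\proof The function $\ell$ is constant on each component of $G'$. So the
component is covered by one leaf and has at most $f(R)=K$ vertices.

Fix an edge $xy$. Let $A$ be the set of leaves covering at least one of $x,y$,
and $A'$ the set of leaves covering both. If the earliest leaf of $A$ lies in
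$A'$, then $\ell(x)=\ell(y)$ and the edge is kept.

The leaves of $A$ with $r=R$ have their centres in $B_R(x)\cup B_R(y)$, so their
total weight is at most $2f(R)q^R\leq\e/2$. This is at most $(\e/4)w(A)$,
because $A$ contains the leaves $(x,0)$ and $(y,0)$ of weight $1$. The other
leaves of $A$ are mapped injectively into $A'$ by
$$(v,r)\mapsto(v,r+1)\,,$$
and this map multiplies weights by $q$. Therefore
$$w(A')\geq q\,(1-\e/4)\,w(A)\geq(1-\e/2)\,w(A)\,,$$
and (\ref{race}) gives the claim.\qed

\subsection{The construction is local}
Let $C(x)$ be the component of $x$ in $G'$. For $\alpha\in U^{3R,d}$ and a
connected graph $H$, run the construction on the graph $\alpha$ itself, and let
$\theta_H(\alpha)$ be the probability that the component of the root is
isomorphic to $H$.

\begin{lemma}\label{local}
Let $G\in\grd$. If $B_{3R}(x)$ has type $\alpha$, then
$\Prob(C(x)\cong H)=\theta_H(\alpha)$. If $y\notin B_{6R}(x)$, then $C(x)$ and
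$C(y)$ are independent.
\end{lemma}
\proof Any vertex $z$ with $\ell(z)=\ell(x)$ lies in $B_{2R}(x)$. So $C(x)$ is
the component of $x$ in the subgraph of $G$ induced on
$\{z\in B_{2R}(x):\ell(z)=\ell(x)\}$. A path of length at most $R$ starting at
$z\in B_{2R}(x)$ stays in $B_{3R}(x)$, so the leaves covering $z$ are the same in
$G$ and in $B_{3R}(x)$. Thus $C(x)$ does not change if we run the construction
on $B_{3R}(x)$ alone, with the same times for the leaves centred there. This
proves the first claim. It also proves the second, since in that case
$B_{3R}(x)$ and $B_{3R}(y)$ are disjoint.\qed

\section{The proof of Theorem \ref{main}}\label{theproof}
Let $\cH$ be the finite set of isomorphism types of connected graphs in $\grd$
with at most $K$ vertices. Fix $n$, put $N=|V(G_n)|$, and apply the construction
to $G_n$. For $H\in\cH$, let $I_{x,H}$ be the indicator of the event
$C(x)\cong H$, and let $X^n_H=\frac1N\sum_xI_{x,H}$. By Lemma \ref{local},
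$$m^n_H:=\bE X^n_H=\sum_{\alpha\in U^{3R,d}}p_{G_n}(\alpha)\,\theta_H(\alpha)\,.$$
This is a finite sum whose coefficients $\theta_H(\alpha)$ do not depend on $n$.
By weak convergence, $c_H:=\limn m^n_H$ exists.

Now let $Z=\sum_{H\in\cH}(X^n_H-m^n_H)^2$. Then
$$\bE Z=\frac1{N^2}\sum_{x,y}\ \sum_{H\in\cH}\mathrm{Cov}(I_{x,H},I_{y,H})
\leq\frac{f(6R)}{N}\,.$$
Indeed, the inner sum vanishes unless $y\in B_{6R}(x)$, by Lemma \ref{local},
and it never exceeds $\sum_H\bE I_{x,H}=1$.

By Markov's inequality, $Z>3f(6R)/N$ has probability at most $1/3$. By Lemma
\ref{cut} and Markov's inequality, more than $\e|E(G_n)|$ edges are removed with
probability at most $1/2$ (with probability $0$ if $G_n$ has no edges). So there
is an outcome in which neither event occurs. Let $G'_n$ be the subgraph given by
such an outcome. It lacks at most $\e|E(G_n)|$ edges of $G_n$, its components
have at most $K$ vertices by Lemma \ref{cut}, and for every $H\in\cH$
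\begin{equation}\label{rate}
\left|\frac{|V^n_H|}{|V(G_n)|}-m^n_H\right|\leq\sqrt{\frac{3f(6R)}{|V(G_n)|}}\,.
\end{equation}
As $n\to\infty$, the right-hand side tends to $0$ and $m^n_H\to c_H$. The
theorem follows.\qed

\vskip0.2in
\noindent{\bf Remark:} The proof gives a little more than was stated. The bound
$K=f(R)$ is explicit and depends only on $f$ and $\e$. Each $c_H$ is a linear
function of the limiting frequencies of the $3R$-balls, and (\ref{rate}) is an
error estimate valid for every $n$. On the other hand, the choice of $R$ needs
the growth condition, so the argument does not replace \cite{NS,Elek2} for
general hyperfinite classes.

\section{Continuous parameters in $\grf$}
Theorem \ref{main} is used in \cite{Elek} to show that various graph parameters
are {\bf continuous} on $\grf$, that is, convergent along its weakly convergent
sequences. For parameters that add over components, the two lemmas give this
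directly, with a formula for the estimate.

\begin{corollary}
Suppose that $\phi:\grd\to\mathbb{R}$ is invariant under isomorphism, adds over
disjoint unions, and changes by at most $L$ when one edge is removed. Then for
every $G\in\grf$,
$$\left|\frac{\phi(G)}{|V(G)|}-\sum_{\alpha\in U^{3R,d}}p_G(\alpha)
\sum_{H\in\cH}\theta_H(\alpha)\frac{\phi(H)}{|V(H)|}\right|\leq\frac{Ld\e}{4}\,.$$
In particular, $\phi(G)/|V(G)|$ is continuous on $\grf$.
\end{corollary}
\proof We have $\phi(G')=\sum_x\phi(C(x))/|V(C(x))|$, so by Lemma \ref{local}
the double sum equals $\bE\phi(G')/|V(G)|$. By Lemma \ref{cut},
$$|\phi(G)-\bE\phi(G')|\leq L\,\frac{\e}{2}\,|E(G)|\leq\frac{Ld\e}{4}\,|V(G)|\,.$$
The double sum is a continuous parameter and $\e$ is arbitrary, so
$\phi(G)/|V(G)|$ is a uniform limit of continuous parameters.\qed

\vskip0.1in
\noindent
Examples with $L=1$ are the independence number, the matching number, and the
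least number of edges whose removal makes the graph $k$-colourable.

\end{document}
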